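\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\MRC}{\textup{MRC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Pareto Frontier of\\ Non-Clairvoyant Scheduling with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the minimization of total completion time on one preemptive machine, when the job sizes are unknown and an untrusted prediction of the sizes, or of their order, is given. Benomar and Perchet recently proved that, for every $R>2$, the best consistency compatible with deterministic $R$-robustness is
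\[
c(R)=R\Big(1-\Big(1-\frac{R+2}{R^2}\Big)^{\frac R{R+2}}\Big),
\]
and that their greedy algorithm attains it. We give a short proof of both statements, for the same algorithm and in both prediction models. The new step is a reduction to jobs of equal size: by concavity of the offline optimum, robust schedules for such instances can be added together, and the greedy algorithm does at least as well as their sum. On equal sizes, the remaining work satisfies a one-term recurrence, which serves for both bounds and yields $c(R)$ as a telescoping product. There is no differential equation to solve and no integral to evaluate. The argument also gives the exact trade-off for every fixed number of jobs and every $R>2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In non-clairvoyant scheduling, one machine is shared among $n$ jobs whose sizes are revealed only as they finish, and the cost is the sum of the completion times. A scheduler that knew the sizes would serve the shortest job first~\cite{Smith56}. Without this knowledge, Round-Robin pays at most twice the optimum, and no algorithm guarantees a smaller constant~\cite{MPT94}.

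A prediction may allow a better ratio, at the risk of misleading the scheduler. The theory of learning-augmented algorithms~\cite{LV21,PSK18} measures the two effects separately. The \emph{consistency} of an algorithm is its competitive ratio under a correct prediction, and its \emph{robustness} is its competitive ratio under an arbitrary one. The best achievable pairs form the Pareto frontier.

For this problem, Purohit, Svitkina and Kumar~\cite{PSK18} obtained consistency $1+\eps$ with robustness $O(1/\eps)$. Wei and Zhang~\cite{WZ20} proved a lower bound, of order $\eps^{-1/2}$ for the worst number of jobs, and Lindermayr and Megow~\cite{LM22} proposed to predict only the order of the jobs. The deterministic frontier was determined by Benomar and Perchet~\cite{BP26}. Their algorithm, \emph{Maximal Robust Commitment} ($\MRC_R$), is a natural greedy rule. Its analysis, however, goes through a continuous optimization problem, and the matching lower bound reaches the same constant by a separate computation.

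\subsection{Contributions}\label{sec:contrib}

We give a new, self-contained proof of the main result of~\cite{BP26}, which consists of the next two theorems. Let
\begin{equation}\label{eq:cR}
c(R)=R\Big(1-\Big(1-\frac{R+2}{R^2}\Big)^{\frac{R}{R+2}}\Big).
\end{equation}

\begin{theorem}[Upper bound~\cite{BP26}]\label{thm:ub}
Let $R>2$. The algorithm $\MRC_R$, which reads only a predicted order, has robustness at most $R$ and consistency at most $c(R)$.
\end{theorem}

\begin{theorem}[Lower bound~\cite{BP26}]\label{thm:lb}
Let $R>2$. With a predicted order as well as with predicted sizes, no deterministic algorithm has robustness at most $R$ and consistency less than $c(R)$.
\end{theorem}

Our proof computes an exact ratio for $n$ jobs of equal size, namely
\begin{equation}\label{eq:cn}
c_n(R)=R-\Big(R-1+\frac\kappa\theta\Big)\prod_{k=1}^{\kappa}\Big(1-\frac{R}{(R-2)(n+1)+(R+2)k}\Big),
\end{equation}
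where $\theta=\frac{n+1}{R+1}$ and $\kappa=\lfloor\theta\rfloor$. A few more lines then give the following refinement, whose upper bound is, to our knowledge, new.

\begin{theorem}[Fixed number of jobs]\label{thm:fixed}
Let $R>2$ and $n\ge1$, and consider only instances with $n$ jobs. The best consistency of a deterministic $R$-robust algorithm is $c_n(R)$ in both prediction models, and $\MRC_R$ attains it.
\end{theorem}

The randomized algorithm of~\cite{BP26} is a separate result, which we do not revisit.

\paragraph{Organization.} \Cref{sec:prelim} fixes the model and \cref{sec:algo} recalls $\MRC_R$. \Cref{sec:overview} defines the objects used in the proof, and \cref{sec:discussion} discusses its scope. The appendix contains the complete proofs.

\subsection{Technical overview}\label{sec:tech}

\paragraph{The existing proof.} The consistency proof of~\cite[Appendix~D]{BP26} follows the run on an arbitrary instance. It charges the cost to layers of elapsed time and changes coordinates. A first-violation argument in eight steps then compares the run with a target function, and the best target is obtained from a differential equation. The lower bound~\cite[Appendix~E]{BP26} unrolls an inhomogeneous recursion, passes to the limit in a Riemann sum, and evaluates the resulting integral.

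\paragraph{Algorithm analysis.} We never compute the run on an arbitrary instance. Under a correct order, its cost is determined by the processing that the waiting jobs have received at each completion. Robustness imposes one inequality per completion on these numbers, and $\MRC_R$ produces the coordinatewise least solution. It is therefore enough to exhibit \emph{some} cheap solution. The inequalities are preserved by non-negative combinations of instances and of their solutions, and every sorted instance is such a combination of vectors $(0,\dots,0,1,\dots,1)$. So only equal sizes remain. These two observations (Lemmas~\ref{lem:least} and~\ref{lem:sum}) replace the layers, the targets and the first-violation argument.

\paragraph{A matching lower bound.} On equal sizes we take the \emph{remaining work} as the variable. A tight inequality then multiplies it by an explicit factor at each completion, so the cost has a product formula. Comparing with the same solution gives the lower bound, and the constant is computed only once.

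\subsection{Related work}\label{sec:related}

\paragraph{The deterministic frontier.} The algorithm, its invariant and the formula \eqref{eq:cR} for the frontier are those of~\cite{BP26}. Our Lemmas~\ref{lem:run} and~\ref{lem:necessary} reprove, more briefly, their robustness theorem and their lemma on the necessity of the invariant. The constraints that we use on equal sizes are a rewriting of theirs, and they also telescope Bernoulli's inequality in their lower bound. The equal-size instance, and the adversary that stops all unfinished jobs, go back to Wei and Zhang~\cite{WZ20}.

\paragraph{A fixed number of jobs.} Independently of~\cite{BP26}, Li, Christianson and Li~\cite{LCL26} proved a lower bound for each $n$ whose limit is $c(R)$. It is defined implicitly, and comes from analyzing the optimal solutions of a nonlinear program. Their algorithm is within a factor $\frac32$ of this bound. For $R>2$, \cref{thm:fixed} supplies an algorithm that is exactly optimal.

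\paragraph{Convexity arguments.} Writing a sorted vector as a combination of $0$--$1$ vectors is a standard device, closely related to the layers of~\cite{BP26}. There, layers serve to account for one run. Here, each layer is scheduled as an instance of its own. Concavity of the optimum and a decomposition of a cone also appear in~\cite{LCL26}, in the robustness analysis of a different algorithm. Lemma~\ref{lem:least} is a least-element argument of a kind familiar in linear programming~\cite{CV72}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model.} We use the model of~\cite{BP26}. Jobs $1,\dots,n$ have sizes $p_j>0$ and are present at time $0$. A schedule gives the unfinished jobs measurable non-negative rates of total at most $1$. The \emph{elapsed time} $e_j(t)$ is the processing received by job $j$ during $[0,t]$, and $C_j$ is the first time at which it equals $p_j$. The cost is $\sum_jC_j$, and $\OPT$ is its minimum.

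A predicted order is correct if it sorts the jobs by non-decreasing size, and predicted sizes are correct if they equal $p$. Sorting turns predicted sizes into a predicted order. A deterministic algorithm knows $n$ and the prediction. From the completions seen so far, it chooses the rates to follow until the next completion. It is \emph{$R$-robust} if its cost is always at most $R\cdot\OPT$, and \emph{$c$-consistent} if its cost is at most $c\cdot\OPT$ whenever the prediction is correct. Except in \cref{thm:fixed}, these conditions range over all $n$. Throughout, $R>2$.

\paragraph{The cost paid so far.} If $N(t)$ denotes the number of unfinished jobs, the cost accumulated by time $t$ is
\[
F(t)=\int_0^tN(u)\,du=\sum_j\min(C_j,t).
\]

\paragraph{The offline optimum.} For $v\in\mathbb R_{\ge0}^n$, with coordinates sorted as $v_{(1)}\ge\dots\ge v_{(n)}$, let
\begin{equation}\label{eq:phi}
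\Phi(v)=\sum_jv_j+\sum_{i<j}\min(v_i,v_j)
=\sum_i i\,v_{(i)}
=\frac{n+1}2\sum_jv_j-\frac12\sum_{i<j}|v_i-v_j| .
\end{equation}
The last form follows from $2\min(x,y)=x+y-|x-y|$. The only scheduling result that we quote is Smith's rule~\cite{Smith56,Sch68}: the minimum cost of a preemptive schedule for jobs of sizes $v$ is $\Phi(v)$. By the first form, $\Phi$ is continuous, non-decreasing, concave and positively homogeneous. In particular,
\begin{equation}\label{eq:super}
\Phi\Big(\sum_m\delta_mv^m\Big)\ge\sum_m\delta_m\Phi(v^m)\qquad\text{for all }\delta_m\ge0,\ v^m\in\mathbb R^n_{\ge0}.
\end{equation}

\section{Maximal Robust Commitment}\label{sec:algo}

We recall the algorithm of~\cite{BP26}, without modification.

\paragraph{The robustness invariant.} If all unfinished jobs stopped at time $t$, the optimum would be $\Phi(e(t))$. The algorithm guards against this possibility by maintaining
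\begin{equation}\label{eq:inv}
D(t):=F(t)-R\,\Phi(e(t))\le0 .
\end{equation}

\paragraph{The algorithm.} The earliest unfinished job in the predicted order is the \emph{committed job} $j$. The other $N-1$ unfinished jobs are \emph{waiting}. They always receive equal rates, so they share an elapsed time $\ell$, the \emph{level}. Counting completed jobs too, let
\[
\gamma_c=1+|\{i:e_i>e_j\}|,\qquad h=|\{i\ne j:e_i>\ell\}|,\qquad \gamma_r=1+h+\frac N2 .
\]
The run is a sequence of \emph{steps}. At the start of each step, $\MRC_R$ chooses one of two branches.
\begin{itemize}
\item \emph{Commit.} If $D<0$ or $\gamma_c\ge N/R$, job $j$ runs alone, at rate $a=1$.
\item \emph{Mix.} Otherwise, job $j$ runs at the rate $a$ defined by $a\gamma_c+(1-a)\gamma_r=N/R$, and the waiting jobs share the remaining rate $1-a$ equally.
\end{itemize}
The step ends when a job completes, when $D$ rises to $0$ from below, or when $e_j$ or $\ell$ rises to the size of a completed job. If $N=1$, the first branch applies, and $\ell$, $h$ and $\gamma_r$ are not needed.

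\section{Overview of the analysis}\label{sec:overview}

\subsection{Plans}\label{sec:plans}

Let $0\le p_1\le\dots\le p_n$, where sizes equal to zero are now allowed. A \emph{plan} is a sequence $\ell=(\ell_1,\dots,\ell_{n-1})$ with $0=\ell_0\le\ell_1\le\dots\le\ell_{n-1}$. For $0\le k\le n$, define
\begin{equation}\label{eq:plan}
\begin{aligned}
e^k&=(p_1,\dots,p_k,\ell_k,\dots,\ell_k)\in\mathbb R^n_{\ge0},&\qquad T_k&=\sum_je^k_j,\\
F_k&=\sum_{i=1}^kT_i+(n-k)T_k,& D_k&=F_k-R\,\Phi(e^k).
\end{aligned}
\end{equation}
Think of a schedule that never idles, completes the jobs in order, and has level $\ell_k$ at the $k$-th completion. Then \eqref{eq:plan} gives the values of $e$, $t$, $F$ and $D$ at that completion. Formally, a plan is just a sequence of numbers. It is \emph{feasible} for $p$ if $D_k\le0$ for $1\le k<n$, and its cost is $\cost(p,\ell)=\sum_{k=1}^nT_k$. Note that $e^k$, $T_k$, $F_k$ and the cost are linear in the pair $(p,\ell)$.

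\subsection{The reference plan}\label{sec:reference}

Consider $n$ jobs of size $1$, that is, $p=\one$. Let
\begin{equation}\label{eq:consts}
\gamma=\frac R{R+2},\qquad b=\frac{R-2}{R+2}(n+1),\qquad \theta=\frac{n+1}{R+1},\qquad\kappa=\lfloor\theta\rfloor<n .
\end{equation}
The \emph{reference plan} $\ell^*$ is defined through the work $G_k$ that remains at the $k$-th completion: $G_0=n$ and, for $1\le k<n$,
\begin{equation}\label{eq:G}
G_k=\Big(1-\max\Big\{\frac\gamma{b+k},\ \frac1{n-k+1}\Big\}\Big)G_{k-1},\qquad \ell^*_k=1-\frac{G_k}{n-k}.
\end{equation}
The first term of the maximum keeps $D_k$ from increasing, and the second keeps the level from decreasing.

\subsection{The two bounds}

The reference plan is feasible and costs $c_n(R)\,\OPT$ (Lemma~\ref{lem:ref}), and $\sup_nc_n(R)=c(R)$ (Lemma~\ref{lem:limit}). On any instance with a correct order, a combination of reference plans is feasible, and $\MRC_R$ costs no more than this combination (Lemmas~\ref{lem:least} and~\ref{lem:sum}). This gives \cref{thm:ub}. On unit jobs, no deterministic $R$-robust algorithm is cheaper than the reference plan (Lemmas~\ref{lem:necessary} and~\ref{lem:optimal}). This gives \cref{thm:lb}.

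\section{Discussion}\label{sec:discussion}

The proof explains why the two bounds of~\cite{BP26} agree: equal sizes are the worst case for the consistency of $\MRC_R$, and on equal sizes $\MRC_R$ is the best deterministic $R$-robust algorithm. It also interprets the power in \eqref{eq:cR}. This power is the limit of $G_\kappa/n$, the fraction of the work that remains when the level stops rising.

\paragraph{Other regimes and models.} For fixed $n$, robustness between $\frac{2n}{n+1}$ and $2$ is also possible~\cite{MPT94}, and \cref{thm:fixed} does not cover this range. The reduction uses the concavity of $\Phi$ and its linearity on sorted vectors, while the product formula uses the symmetry between jobs. We leave open what survives for weighted jobs and for randomized algorithms.

\appendix
\part*{Appendix: complete proofs}

Appendices~\ref{app:run}--\ref{app:equal} prove \cref{thm:ub}, and Appendix~\ref{app:lb} proves \cref{thm:lb}. Appendix~\ref{app:fixed} is needed only for \cref{thm:fixed}.

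\section{Robustness of \texorpdfstring{$\MRC_R$}{MRC}}\label{app:run}

The completion times cut the run into intervals of positive length, which we call \emph{phases}.

\begin{lemma}[The run]\label{lem:run}
For every instance and predicted order, $\MRC_R$ completes all jobs in finitely many steps, without idling. Moreover:
\begin{enumerate}[label=(\alph*)]
\item\label{it:rob} $D\le0$ at all times, so $\MRC_R$ is $R$-robust;
\item\label{it:ahead} at the end of a phase, the job committed during it has a larger elapsed time than the waiting jobs;
\item\label{it:tight} if the level rises during a phase, then $D=0$ at the end of that phase.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a step that starts with $D\le0$ and $e_j\ge\ell$, as the first step does. If it mixes, then $D=0$ and $\gamma_c<N/R<\gamma_r$, so $0<a<1$. Also
\[
\frac N2>\frac NR=a\gamma_c+(1-a)\gamma_r\ge1+(1-a)\frac N2 ,
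\]
so $a>2/N$. In both branches, therefore, $j$ runs strictly faster than each waiting job.

Inside the step, $e_j>\ell$, and $\gamma_c$ and $h$ keep their initial values. Rank the jobs by decreasing elapsed time, placing unfinished jobs first among ties. Job $j$ has rank $\gamma_c$. The waiting jobs have ranks $h+2,\dots,h+N$, whose average is $\gamma_r$. By the second form of \eqref{eq:phi},
\[
D'=N-R\big(a\gamma_c+(1-a)\gamma_r\big).
\]
Thus a mixing step keeps $D=0$. In a commit step, either $D'\le0$, or $D$ starts negative and the step ends before $D$ can exceed $0$. So the next step also starts with $D\le0$ and $e_j\ge\ell$, since a newly committed job starts at the level. By induction, $D\le0$ throughout, and \ref{it:ahead} holds.

Within a phase, $N$ is constant and $\gamma_c$ does not increase. Hence, once the algorithm mixes, it mixes until the phase ends. The level rises only while mixing, which proves \ref{it:tight}.

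In a phase, $e_j$ and $\ell$ each rise to the size of a given completed job at most once. Also $D$ rises to $0$ at most once, because this requires $\gamma_c<N/R$, so that the rest of the phase is spent mixing. There are thus finitely many steps, each of finite length since $a>0$. At the end $e=p$, and $D\le0$ says that the cost is at most $R\,\Phi(p)=R\cdot\OPT$.
\end{proof}

\section{Reduction to equal sizes}\label{app:reduction}

\begin{lemma}[The greedy plan is the least one]\label{lem:least}
Let $0<p_1\le\dots\le p_n$, with predicted order $1,\dots,n$. The cost of $\MRC_R$ is at most $\cost(p,\ell')$ for every plan $\ell'$ that is feasible for $p$.
\end{lemma}

\begin{proof}
At the end of a phase, each waiting job $i$ has $e_i<e_j\le p_j\le p_i$ by Lemma~\ref{lem:run}\ref{it:ahead}. So the jobs complete one at a time, in the order $1,\dots,n$. Let $\ell_k$ be the elapsed time of jobs $k+1,\dots,n$ at time $C_k$. Then $\ell$ is a plan with $C_k=T_k$ and $D(C_k)=D_k(p,\ell)$, and $\MRC_R$ costs $\cost(p,\ell)$. The cost is non-decreasing in each $\ell_k$, so it suffices to prove $\ell_k\le\ell'_k$ for all $k$.

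Suppose that $k$ is the first index with $\delta:=\ell_k-\ell'_k>0$. Then $\ell_k>\ell'_k\ge\ell'_{k-1}\ge\ell_{k-1}$, so $D_k(p,\ell)=0$ by Lemma~\ref{lem:run}\ref{it:tight}. Put $m=n-k\ge1$ and replace $\ell$ by $\ell'$. The times $T_i$ with $i<k$ do not decrease, and $T_k$ decreases by $m\delta$. So $F_k$ decreases by at most $m(m+1)\delta$. In the first form of $\Phi(e^k)$, no term increases, and each of the $m+\binom m2$ terms that involve only the last $m$ jobs decreases by $\delta$. Therefore
\[
D_k(p,\ell')\ge\Big(\frac R2-1\Big)m(m+1)\,\delta>0 ,
\]
which contradicts the feasibility of $\ell'$.
\end{proof}

\begin{lemma}[Adding plans]\label{lem:sum}
Suppose that, for each $m\le n$, the instance of $m$ unit jobs has a feasible plan of cost at most $c\,\frac{m(m+1)}2$. Then every instance $p_1\le\dots\le p_n$ has a feasible plan of cost at most $c\,\Phi(p)$.
\end{lemma}

\begin{proof}
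Put $n-m$ zeros in front of the instance of $m$ unit jobs, and in front of its plan. Call the results $u^m$ and $\lambda^m$. This only puts $n-m$ zeros in front of the sequences $(T_k)$ and $(D_k)$, so $\lambda^m$ is feasible for $u^m$ and its cost is unchanged. With $p_0=0$ and $\delta_m=p_{n-m+1}-p_{n-m}\ge0$, we have $p=\sum_m\delta_mu^m$. The sequence $\ell=\sum_m\delta_m\lambda^m$ is a plan. Since $e^k$ and $F_k$ are linear, \eqref{eq:super} gives
\[
D_k(p,\ell)\le\sum_m\delta_mD_k(u^m,\lambda^m)\le0\qquad(1\le k<n).
\]
The cost is linear too, so $\cost(p,\ell)\le c\sum_m\delta_m\frac{m(m+1)}2=c\,\Phi(p)$, by the second form of \eqref{eq:phi}.
\end{proof}

\section{Consistency of \texorpdfstring{$\MRC_R$}{MRC}}\label{app:equal}

We now consider $n$ unit jobs, with the constants \eqref{eq:consts}.

\begin{lemma}[Optimum and remaining work]\label{lem:work}
Let $e\in[0,1]^n$ and $g\in\mathbb R$ satisfy $e_1=\dots=e_k=1$ and $\sum_je_j\le n-g$. Then
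\[
2\,\Phi(e)\le n(n+1)-(n+k+1)\,g ,
\]
with equality if $\sum_je_j=n-g$ and $e_{k+1}=\dots=e_n$.
\end{lemma}

\begin{proof}
Let $g'=\sum_j(1-e_j)\ge g$. The pairs $i\le k<j$ contribute $kg'$ to $\sum_{i<j}|e_i-e_j|$. The third form of \eqref{eq:phi} gives $2\Phi(e)\le(n+1)(n-g')-kg'$, with equality when $e_{k+1}=\dots=e_n$.
\end{proof}

\paragraph{The constraints.} For a sequence $g=(g_0,g_1,\dots)$ with $g_0=n$, let $L_k(g)$ be the value of $F-R\Phi$ at the $k$-th completion when the completion times are $n-g_i$ and $\Phi$ is replaced by this bound:
\begin{align}
L_k(g)&=\sum_{i=1}^k(n-g_i)+(n-k)(n-g_k)-\frac R2\Big(n(n+1)-(n+k+1)g_k\Big)\notag\\
&=d_k\,g_k-d_0\,n-\sum_{i=0}^{k-1}g_i ,\label{eq:L}
\end{align}
where
\[
d_k=\frac R2(n+k+1)-(n-k+1)=\frac{R+2}2\,(b+k)>0 .
\]
We have $L_0(g)=0$ and $d_{k-1}+1=d_k-\frac R2=d_k\big(1-\frac\gamma{b+k}\big)$. Hence
\begin{equation}\label{eq:diff}
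L_k(g)-L_{k-1}(g)=d_k\Big[g_k-\Big(1-\frac\gamma{b+k}\Big)g_{k-1}\Big].
\end{equation}
From now on, $e^k$, $T_k$, $F_k$ and $D_k$ refer to the reference plan \eqref{eq:G}.

\begin{lemma}[The reference plan]\label{lem:ref}
The sequence $\ell^*$ is a feasible plan for $n$ unit jobs. Moreover $F_\kappa=R\,\Phi(e^\kappa)$, and
\[
\cost(\one,\ell^*)=F_\kappa+\Phi(\one-e^\kappa)=c_n(R)\,\frac{n(n+1)}2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:G}, $0\le\frac{G_k}{n-k}\le\frac{G_{k-1}}{n-k+1}$, so $\ell^*$ is a plan with values in $[0,1]$. It has $T_k=n-G_k$, so $D_k=L_k(G)$ by the equality case of Lemma~\ref{lem:work}. By \eqref{eq:G} and \eqref{eq:diff}, $D_k\le D_{k-1}$, and the plan is feasible. Next,
\[
\frac\gamma{b+k}\ge\frac1{n-k+1}
\iff R(n-k+1)\ge(R-2)(n+1)+(R+2)k
\iff k\le\theta .
\]
Thus $D_k=0$ for $k\le\kappa$, and $\ell^*_k=\ell^*_\kappa$ for $k>\kappa$. After time $T_\kappa$, the plan therefore runs $n-\kappa$ jobs of remaining size $\frac{G_\kappa}{n-\kappa}$ one after the other. This adds $\Phi(\one-e^\kappa)=\frac{n-\kappa+1}2G_\kappa$ to $F_\kappa=R\,\Phi(e^\kappa)$. By Lemma~\ref{lem:work},
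\begin{align*}
2\,\cost(\one,\ell^*)&=R\,n(n+1)-\big(R(n+\kappa+1)-(n-\kappa+1)\big)G_\kappa\\
&=n(n+1)\Big[R-\Big(R-1+\frac\kappa\theta\Big)\frac{G_\kappa}n\Big].
\end{align*}
Since $G_\kappa/n=\prod_{k=1}^\kappa\big(1-\frac\gamma{b+k}\big)$, the bracket is \eqref{eq:cn}.
\end{proof}

\begin{lemma}[The product]\label{lem:limit}
We have $c_n(R)\le c(R)$ for all $n$, and $c_n(R)\to c(R)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
From \eqref{eq:consts}, $b+\theta=\gamma R\theta$ and $\frac b{b+\theta}=1-\frac{R+2}{R^2}$. The first identity gives $R-1+\frac\kappa\theta=R\big(1-\gamma\frac{\theta-\kappa}{b+\theta}\big)$. So, with $x_k=b+\min(k,\theta)$,
\begin{equation}\label{eq:P}
c_n(R)=R\,(1-P_n),\qquad\text{where}\qquad P_n=\prod_{k=1}^{\kappa+1}\Big(1-\gamma+\gamma\,\frac{x_{k-1}}{x_k}\Big).
\end{equation}
By Bernoulli's inequality, the $k$-th factor is at least $(x_{k-1}/x_k)^\gamma$. For $k\le\kappa$ it equals $1-\frac\gamma{b+k}\le\big(1+\frac1{b+k}\big)^{-\gamma}$, and the last factor is at most $1$. Both bounds telescope, and $\kappa+1>\theta$, so
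\[
\Big(\frac b{b+\theta}\Big)^\gamma\le P_n\le\Big(\frac{b+1}{b+\theta}\Big)^\gamma .
\]
The left side is the power in \eqref{eq:cR}. The ratio of the two sides tends to $1$, as $b\to\infty$ with $n$.
\end{proof}

\begin{proof}[Proof of \cref{thm:ub}]
Robustness is Lemma~\ref{lem:run}\ref{it:rob}. Given a correct order, label the jobs accordingly. By Lemmas~\ref{lem:ref} and~\ref{lem:limit}, Lemma~\ref{lem:sum} applies with $c=c(R)$. By Lemma~\ref{lem:least}, $\MRC_R$ then costs at most $c(R)\,\OPT$.
\end{proof}

\section{The lower bound}\label{app:lb}

\begin{lemma}[The invariant is necessary~\cite{WZ20,BP26}]\label{lem:necessary}
If a deterministic algorithm is $R$-robust on instances with $n$ jobs, then each of its runs on such an instance satisfies \eqref{eq:inv} at all times.
\end{lemma}

\begin{proof}
Fix a run, a time $t$ and $\delta>0$. Keep the prediction, and keep the sizes of the jobs completed by time $t$. Give every other job $j$ the size $e_j(t)+\delta$, and call the new sizes $p^\delta$. The two runs agree on $[0,t]$, by induction over the completions. Indeed, equal histories give equal rates, so a job of the first kind completes at the same moment in both runs, and a job of the second kind reaches neither of its two sizes by time $t$. The run on $p^\delta$ thus costs at least $F(t)$, so $F(t)\le R\,\Phi(p^\delta)$. Now let $\delta\to0$.
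\end{proof}

\begin{lemma}[The reference plan is optimal]\label{lem:optimal}
Every schedule of $n$ unit jobs that satisfies \eqref{eq:inv} at all times costs at least $c_n(R)\,\frac{n(n+1)}2$.
\end{lemma}

\begin{proof}
We may assume that the cost is finite. Label the jobs so that $C_1\le\dots\le C_n$, and let $g_0=n$ and $g_k=n-C_k$. We compare the schedule with the reference plan before and after the time $t=T_\kappa$.

\emph{Before time $t$.} At most $C_k$ units of work are done by time $C_k$, so Lemma~\ref{lem:work} gives $L_k(g)\le D(C_k)\le0$. For $1\le k\le\kappa$ we have $L_k(G)=0$, so by \eqref{eq:L},
\[
d_k\,(g_k-G_k)\le\sum_{i=0}^{k-1}(g_i-G_i).
\]
By induction $g_k\le G_k$, that is, $C_k\ge T_k$, for all $k\le\kappa$. Therefore
\[
F(t)=\sum_k\min(C_k,t)\ge F_\kappa=R\,\Phi(e^\kappa).
\]

\emph{After time $t$.} Let $e=e(t)$. The last inequality and \eqref{eq:inv} give $\Phi(e)\ge\Phi(e^\kappa)$. Also $\sum_je_j\le t=\sum_je^\kappa_j$. The third form of \eqref{eq:phi} shows that
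\[
\Phi(\one-v)=\Phi(v)+(n+1)\Big(\frac n2-\sum_jv_j\Big)\qquad\text{for all }v\in[0,1]^n ,
\]
so $\Phi(\one-e)\ge\Phi(\one-e^\kappa)$. By Smith's rule for the remaining sizes $\one-e$, the schedule pays at least $\Phi(\one-e)$ after time $t$. Its total cost is thus at least $F_\kappa+\Phi(\one-e^\kappa)$, and Lemma~\ref{lem:ref} concludes.
\end{proof}

\begin{proof}[Proof of \cref{thm:lb}]
Run a deterministic $R$-robust algorithm on $n$ unit jobs, with a correct prediction of either kind. By Lemmas~\ref{lem:necessary} and~\ref{lem:optimal}, its cost is at least $c_n(R)\,\OPT$. Let $n\to\infty$ and apply Lemma~\ref{lem:limit}.
\end{proof}

\section{A fixed number of jobs}\label{app:fixed}

We use the majorization inequality~\cite[Theorem~108]{HLP52}. Let $v$ and $v'$ be non-increasing finite sequences with the same length and the same sum, such that each partial sum of $v'$ is at least that of $v$. Then $\sum_k\psi(v'_k)\ge\sum_k\psi(v_k)$ for every convex $\psi\colon\mathbb R\to\mathbb R$.

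\begin{proof}[Proof of \cref{thm:fixed}]
Lemmas~\ref{lem:necessary} and~\ref{lem:optimal} give the lower bound. By Lemmas~\ref{lem:least}, \ref{lem:sum} and~\ref{lem:ref}, the consistency of $\MRC_R$ on $n$ jobs is at most $\max_{m\le n}c_m(R)$. It remains to show that $P_m\ge P_n$ for $m\le n$.

Let $v_k=\ln(x_k/x_{k-1})$ for $1\le k\le n$, and let $v'_1,\dots,v'_n$ be given by the same formula with the constants for $m$ jobs. Both sequences are non-increasing, because $\ln x_k$ is concave in $k$. Moreover
\[
v_1+\dots+v_k=\ln\Big(1+\frac{R+2}{R-2}\,\min\Big\{\frac k{n+1},\frac1{R+1}\Big\}\Big).
\]
Replacing $n+1$ by $m+1$ does not decrease this partial sum, and leaves it unchanged when $k=n$. The function $\psi(s)=\ln(1-\gamma+\gamma\exp(-s))$ is convex, with $\psi(0)=0$. By \eqref{eq:P}, $\ln P_m=\sum_k\psi(v'_k)\ge\sum_k\psi(v_k)=\ln P_n$.
\end{proof}

\end{document}
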